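\documentclass{amsart}

\usepackage{amssymb,latexsym,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Non-uniform hyperbolicity for quadratic differentials]
{A short proof that the Kontsevich-Zorich cocycle for quadratic differentials is non-uniformly hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trevi\~no's theorem that the Kontsevich-Zorich cocycle has no zero exponents over the orienting double covers of a stratum of quadratic differentials. A zero exponent would make a diagonal entry of the period matrix constant on the stratum, and Dehn twists show that no such entry is constant. The argument is the same for all strata. It does not use Forni's criterion, a coding of the Teichm\"uller flow, or any classification of monodromy groups.
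\end{abstract}
\maketitle

The Lyapunov exponents of the Kontsevich-Zorich cocycle measure how the leaves of a typical foliation on a flat surface wind in homology. For strata of abelian differentials, Forni \cite{For02} showed that none of them vanishes, and Avila and Viana \cite{AV} showed that they are distinct. A quadratic differential with non-orientable foliations becomes the square of an abelian differential on a double cover. These covers typically form a null set in their stratum, so they need a separate argument.

Trevi\~no \cite{Tre} proved that the exponents on the cohomology of the cover are non-zero. His proof has two substantial parts. One is Forni's criterion \cite{For11}, which rests on formulas for partial sums of exponents, a transversality theorem for the unstable bundle, and asymptotics near the boundary of moduli space. The other is the construction of periodic foliations whose lifts are Lagrangian, by successive perturbations which depend on the parities of the singularities. Later, Filip \cite{Fil} classified the monodromy groups that allow zero exponents, which gives another proof for the anti-invariant part of the cohomology. The stronger statement that the invariant and anti-invariant spectra are each simple was proved for some strata by Guti\'errez-Romo \cite{Gut}, and in general by Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite{BDGGS}. The latter proof combines Rauzy-Veech induction, Filip's classification, algebraic hulls and an analysis of the components of strata.

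In this paper we prove Trevi\~no's theorem (Theorem \ref{thm:main}), including the spectral gap, directly from the foundational results of Masur and Veech. There are three steps. First, a zero exponent forces a diagonal entry of the period matrix to be constant. Second, a periodic foliation with as many cylinders as possible lifts to a Lagrangian foliation, by a count of Euler characteristic. Third, the Dehn twists in the cylinders of that foliation cannot all preserve a diagonal entry. The second step replaces Trevi\~no's construction, and the other two replace Forni's criterion.

Several of the ideas come from earlier work. The statement of the first step is in substance due to Filip \cite[\S 2]{Fil}, and the analytic continuation that concludes it is his. He reaches that point through Forni's formulas and an invariance principle going back to Ledrappier. We replace these by two direct estimates, modeled on the subharmonicity argument of Kontsevich \cite{Kon} and Forni \cite{For02} and on Masur's theorem on asymptotic rays \cite{Mas80}. Maximizing the number of cylinders is Wright's device \cite[Lemma 8.6]{Wri} (see also \cite[\S 6.1]{AW}). His results give a Lagrangian subspace of the anti-invariant homology, and the count added here gives one in the whole homology of the cover. The third step is what lets us do without information on monodromy groups. It is related to Aulicino's observation \cite[Lemma 4.4]{Aul} that the Forni subspace, on which the cocycle is isometric, annihilates core curves of cylinders.

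Section \ref{sec:flat} fixes notation and lists the facts we quote. Section \ref{sec:KZ} proves the spectral gap and carries out the first step. Section \ref{sec:NUH} contains the other two steps and the theorem.

\section{Flat Surfaces and Their Double Covers}
\label{sec:flat}

Let $M$ be a closed oriented surface. Let $\mathcal{Q}$ be a connected component of a stratum $\mathcal{Q}_\kappa$ of quadratic differentials on $M$ which have at most simple poles and are not squares. For $q\in\mathcal{Q}$ let $\Sigma$ be the set of zeros and poles, and let $\pi:\hat M\to M$ be the orienting double cover, of genus $\hat g$ and with deck involution $\sigma$. Then $\pi^*q=\alpha^2$ for an abelian differential $\alpha$ with $\sigma^*\alpha=-\alpha$. The cover is branched only over points of $\Sigma$, and it is trivial over every closed regular leaf. We put $\hat\Sigma=\pi^{-1}\Sigma$ and write $\alpha=dx+i\,dy$ in flat charts. Subscripts $\pm$ on cohomology groups denote the eigenspaces of $\sigma^*$.

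Let $\mathcal{T}$ be a connected component of the space of marked covers of elements of $\mathcal{Q}$. Its points are differentials $\alpha$ as above, of any area, on the fixed surface $\hat M$, up to isotopies which fix $\hat\Sigma$ and commute with $\sigma$. Every element of $\mathcal{Q}$ has a lift to $\mathcal{T}$. The group $SL(2,\R)$ acts linearly on the pair $(\re\alpha,\im\alpha)$, and the \emph{Teichm\"uller flow} is $g_t\alpha=e^t\re\alpha+ie^{-t}\im\alpha$. We quote three facts.

\begin{enumerate}
\item[(A)] \emph{Period coordinates} \cite{Vee90}. The space $\mathcal{T}$ is a complex manifold and $\alpha\mapsto[\alpha]\in H^1_-(\hat M,\hat\Sigma;\C)$ is a local biholomorphism. The underlying Riemann surface, and hence the space $H^{1,0}(\alpha)\subset H^1(\hat M;\C)$ of holomorphic $1$-forms, depends holomorphically on $\alpha$.
\item[(B)] \emph{Finiteness and ergodicity} \cite{Mas82,Vee86,Vee90}. Lebesgue measure in these coordinates induces a finite $SL(2,\R)$-invariant measure on the unit area locus of $\mathcal{Q}$, and this measure is ergodic for $g_t$.
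\item[(C)] \emph{Masur's criterion} \cite{Mas92}. If the horizontal foliation of $\alpha$ is minimal but not uniquely ergodic, then $g_{-t}\alpha$ leaves every compact subset of moduli space as $t\to+\infty$.
\end{enumerate}

We denote by $\hat\mu$ the probability measure on the double covers obtained from (B). The measure $\hat\mu_\kappa$ of \cite{Tre} is a finite combination of these, one for each component of $\mathcal{Q}_\kappa$. All functions that we integrate against $\hat\mu$ are independent of marking and scale, and ``almost every $\alpha\in\mathcal{T}$'' refers to Lebesgue measure.

Almost every $\alpha$ has no horizontal saddle connection, so its horizontal foliation is minimal. By (C) and Poincar\'e recurrence, this foliation is also uniquely ergodic for almost every $\alpha$. We call $\alpha$ \emph{typical} if it has no horizontal saddle connection and its horizontal foliation is uniquely ergodic.

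\begin{lemma}
\label{lem:coboundary}
Let $\alpha$ be typical, and let $\eta=u\,dx+v\,dy$ be a smooth real $1$-form with compact support in $\hat M\setminus\hat\Sigma$ such that $\int u\,dx\,dy=0$. By adding to $\eta$ a form $df$ with $f\in C_c^\infty(\hat M\setminus\hat\Sigma)$, we can make $\sup|u|$ arbitrarily small. If $\eta$ is anti-invariant, $f$ can be taken anti-invariant.
\end{lemma}

\begin{proof}
Suppose $u$ is not a uniform limit of functions $\partial_xf$. By the Hahn-Banach theorem there is a finite signed measure $\nu$ on $\hat M\setminus\hat\Sigma$ which annihilates every $\partial_xf$ but not $u$. In flat charts $\nu$ is invariant under horizontal translations, and so are its positive and negative parts. These parts give no mass to the singular leaves, which have infinite length. They are therefore invariant measures of the horizontal flow, and so multiples of the area. This contradicts $\int u\,dx\,dy=0$. For the last claim, replace $f$ by $\frac12(f-f\circ\sigma)$.
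\end{proof}

\section{The Kontsevich-Zorich Cocycle}
\label{sec:KZ}

\subsection{The Cocycle and Its Spectral Gap}
Write $\langle c,c'\rangle=\int c\wedge c'$ for the intersection form, extended complex bilinearly. The \emph{Hodge norm} of $c\in H^1(\hat M;\R)$ is given by $\|c\|_\alpha^2=\frac i2\langle\omega,\bar\omega\rangle$, where $\omega\in H^{1,0}(\alpha)$ has real part $c$. By the Dirichlet principle,
\begin{equation}
\label{eqn:dirichlet}
\|c\|_\alpha^2=\min\left\{\int(u^2+v^2)\,dx\,dy\;:\;u\,dx+v\,dy\mbox{ is closed and represents }c\right\}.
\end{equation}
A $K$-quasiconformal map changes this integral by a factor of at most $K$. So if the identity of $\hat M$ is $K$-quasiconformal from $\alpha$ to $\alpha'$, then
\begin{equation}
\label{eqn:qc}
\bigl|\log\|c\|_{\alpha'}-\log\|c\|_\alpha\bigr|\leq\tfrac12\log K\qquad(c\neq0).
\end{equation}

The \emph{Kontsevich-Zorich cocycle} is the cocycle over $g_t$ induced on moduli space by the identity map of $H^1(\hat M;\R)$. Its Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_{2\hat g}$ are the exponential growth rates of the norms $\|c\|_{g_t\alpha}$. By (\ref{eqn:qc}), the Oseledets theorem applies and $|\lambda_j|\leq1$. The spectrum is symmetric because the cocycle is symplectic. The invariant plane spanned by $[\re\alpha]$ and $[\im\alpha]$ carries the exponents $\pm1$.

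The next lemma is due to Veech \cite{Vee86} and Forni \cite{For02}. It follows quickly from Lemma \ref{lem:coboundary}.

\begin{lemma}
\label{lem:gap}
$\lambda_2<1$.
\end{lemma}

\begin{proof}
Let $W$ be the symplectic complement of the plane above. We may assume $W\neq0$. Put
$$F_t(\alpha)=\max_{0\neq c\in W}\log\frac{\|c\|_{g_{-t}\alpha}}{e^t\|c\|_\alpha}\leq0\qquad(t\geq0).$$
Let $\alpha$ be typical and represent $c\in W$ by a closed form $u\,dx+v\,dy$ vanishing near $\hat\Sigma$. Then $\int u\,dx\,dy=\langle c,[dy]\rangle=0$, and (\ref{eqn:dirichlet}) gives
$$e^{-2t}\|c\|^2_{g_{-t}\alpha}\leq\int(u^2+e^{-4t}v^2)\,dx\,dy.$$
By Lemma \ref{lem:coboundary}, the left side tends to zero. So $F_t\to-\infty$ almost everywhere, and $\int F_t\,d\hat\mu<0$ for some $t$. The subadditive ergodic theorem gives $\lambda_2-1=\inf_{t>0}\frac1t\int F_t\,d\hat\mu<0$.
\end{proof}

\subsection{A Criterion in Terms of the Period Matrix}
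The splitting $H^1(\hat M;\R)=H^1_+\oplus H^1_-$ is invariant under the cocycle and symplectically orthogonal. It is compatible with the Hodge decomposition because $\sigma$ is holomorphic. From now on $H$ denotes either summand, and $\dim H=2n>0$.

Let $a_1,\dots,a_n,b_1,\dots,b_n$ be any \emph{real} symplectic basis of $H$, with $\langle a_j,b_l\rangle=\delta_{jl}$. By Riemann's bilinear relations, $H^{1,0}(\alpha)\cap(H\otimes\C)$ has a unique basis of the form
\begin{equation}
\label{eqn:period}
\omega_j(\alpha)=a_j+\sum_{l=1}^n\Pi_{jl}(\alpha)\,b_l,\qquad 1\leq j\leq n.
\end{equation}
The \emph{period matrix} $\Pi$ is symmetric and $\im\Pi$ is positive definite. By (A), $\Pi$ is holomorphic on $\mathcal{T}$.

\begin{proposition}
\label{prop:criterion}
If the cocycle has a zero exponent on $H$, then $\Pi_{11}$ is constant on $\mathcal{T}$ for some real symplectic basis of $H$.
\end{proposition}

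The idea is to look at the block of $\Pi$ which corresponds to the zero exponents. We show that it is constant on a Teichm\"uller disk, then on an unstable leaf, and then everywhere.

\begin{proof}
Let $2k>0$ be the multiplicity of the zero exponent on $H$, and let
$$E(\alpha)=\Bigl\{c\in H:\limsup_{t\to+\infty}\tfrac1t\log\|c\|_{g_{-t}\alpha}<0\Bigr\}$$
be the unstable space. Oseledets spaces are symplectically orthogonal unless their exponents are opposite. So, almost everywhere, $E$ is isotropic of dimension $n-k$, and all exponents of the induced cocycle on $V=E^\perp/E$ vanish. We give $V$ the quotient of the Hodge norm. When $E(\alpha)=E(\alpha')$ we put
$$\delta(\alpha,\alpha')=\max_{0\neq c\in V}\bigl|\log\|c\|_{\alpha'}-\log\|c\|_\alpha\bigr|.$$
The bound (\ref{eqn:qc}) passes to quotient norms, so it also bounds $\delta$.

Choose a symplectic basis in which $b_{k+1},\dots,b_n$ span $E$, and let $Z=X+iY$ be the upper left $k\times k$ block of $\Pi$. The classes $a_j,b_j$ with $j\leq k$ give a symplectic basis of $V$. For $\xi,\xi'\in\R^k$ the quotient norm is
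\begin{equation}
\label{eqn:norm}
\Bigl\|\sum_{j\leq k}(\xi_ja_j+\xi_j'b_j)\Bigr\|^2=\xi^TY\xi+(\xi'-X\xi)^TY^{-1}(\xi'-X\xi).
\end{equation}
Indeed, writing a class as the real part of a combination of the forms (\ref{eqn:period}) gives this formula on $H$, with $\Pi$ in place of $Z$. Minimizing over the coefficients of $b_{k+1},\dots,b_n$ then gives (\ref{eqn:norm}). Thus $Z$ and the norm on $V$ determine each other, and $Y^{-1}$ is the Gram matrix of $b_1,\dots,b_k$ in $V$.

\medskip
\noindent\emph{Step 1: Teichm\"uller disks.}
For $\tau=\tau_1+i\tau_2$ in the upper half-plane put $\alpha_\tau=\re\alpha+\tau\im\alpha$. Up to scale, $\alpha\mapsto\alpha_\tau$ is the action of an upper triangular matrix in $SL(2,\R)$, so it preserves $\hat\mu$. The identity map from $\alpha_\tau$ to $\alpha_{\tau'}$ has dilatation $e^{d(\tau,\tau')}$, where $d$ is the hyperbolic distance. The differential $g_{-t}\alpha_\tau$ is proportional to $\alpha_{\tau_1+ie^{2t}\tau_2}$, and $d(ie^{2t},\tau_1+ie^{2t}\tau_2)$ is bounded for $t\geq0$. Hence $E(\alpha_\tau)=E(\alpha)$. We claim that for almost every $\alpha$,
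\begin{equation}
\label{eqn:disk}
\delta(\alpha,\alpha_\tau)=0\quad\mbox{for all }\tau.
\end{equation}

The pseudo-metric $D(\tau,\tau')=\int\delta(\alpha_\tau,\alpha_{\tau'})\,d\hat\mu$ is at most $\frac12d$, and it is invariant under real translations and positive dilations. Since the exponents on $V$ vanish, bounded convergence gives $D(i,ie^s)=o(s)$ as $s\to+\infty$. If $d(i,\tau)=R$, then $|\tau_1|\leq e^R$ and $e^{-R}\leq\tau_2\leq e^R$. Going from $i$ to $\tau$ by way of $ie^R$ and $\tau_1+ie^R$, we get
\begin{equation}
\label{eqn:sublinear}
D(i,\tau)\leq\tfrac12+2\sup_{0\leq s\leq2R}D(i,ie^s)=o(R).
\end{equation}

Now let $\psi_\alpha(\tau)=-\log\det Y(\alpha_\tau)$. This is the logarithm of a Gram determinant, so
\begin{equation}
\label{eqn:gram}
|\psi_\alpha(\tau)-\psi_\alpha(i)|\leq2k\,\delta(\alpha,\alpha_\tau).
\end{equation}
The map $\tau\mapsto Z(\alpha_\tau)$ is holomorphic. If $Z'$ is its derivative, the hyperbolic Laplacian of $\psi_\alpha$ is
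$$\Delta\psi_\alpha=\tau_2^2\operatorname{tr}\bigl(Y^{-1}Z'Y^{-1}\overline{Z'}\bigr).$$
The right side is the squared norm of the differential of this map, for the hyperbolic metric and the $Sp(2k,\R)$-invariant Siegel metric. So it does not depend on the basis, and it equals $\rho(\alpha_\tau)$ for a measurable function $\rho\geq0$ on moduli space.

Let $B_r$ be the hyperbolic disk of radius $r$ about $i$, which has area $2\pi(\cosh r-1)$. By Green's formula, the average of $\psi_\alpha-\psi_\alpha(i)$ over $\partial B_R$ equals
$$\int_0^R\frac{1}{2\pi\sinh r}\Bigl(\int_{B_r}\rho(\alpha_\tau)\,d\mathrm{Area}(\tau)\Bigr)dr.$$
Integrating over $\alpha$ and using (\ref{eqn:gram}) and (\ref{eqn:sublinear}), we obtain
$$\Bigl(\int\rho\,d\hat\mu\Bigr)\int_0^R\tanh(r/2)\,dr=o(R).$$
Hence $\rho=0$ almost everywhere. By Fubini's theorem, $Z'$ vanishes identically for almost every $\alpha$. This proves (\ref{eqn:disk}).

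\medskip
\noindent\emph{Step 2: An unstable leaf.}
Call $\alpha$ \emph{good} if it is typical, $E(\alpha)$ is isotropic of dimension $n-k$, and (\ref{eqn:disk}) holds. Almost every $\alpha$ is good, and multiplying $\re\alpha$ by a positive constant preserves goodness. So by Fubini's theorem there is a good $\alpha=dx+i\,dy$ such that the point with coordinates $[\alpha]+[\eta]$ is good for almost every small $[\eta]$ in the hyperplane
$$U=\Bigl\{[\eta]\in H^1_-(\hat M,\hat\Sigma;\R):\int\eta\wedge dy=0\Bigr\}.$$

Represent the classes in $U$, linearly, by closed anti-invariant forms $\eta=u\,dx+v\,dy$ vanishing near $\hat\Sigma$. For small classes $|u|<1$, so $\alpha'=\alpha+\eta$ is a translation structure, and it is the point of $\mathcal{T}$ just described. Adding to $\eta$ an anti-invariant $df$ as in Lemma \ref{lem:coboundary}, while keeping $|u|<1$, does not change this point. Indeed, the linear interpolation is a path in $\mathcal{T}$ with constant periods.

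In flat charts, the identity map from $g_{-t}\alpha$ to $g_{-t}\alpha'$ has derivative
$$\begin{pmatrix}1+u&e^{-2t}v\\0&1\end{pmatrix}.$$
Its dilatation is bounded for $t\geq0$, so $E(\alpha')=E(\alpha)$. If $\alpha'$ is good, then (\ref{eqn:disk}) at $\alpha$ and at $\alpha'$, together with (\ref{eqn:qc}), gives
$$\delta(\alpha,\alpha')=\lim_{t\to+\infty}\delta(g_{-t}\alpha,g_{-t}\alpha')\leq\tfrac12\sup|\log(1+u)|.$$
By Lemma \ref{lem:coboundary} the right side can be made arbitrarily small, so $\delta(\alpha,\alpha')=0$.

\medskip
\noindent\emph{Step 3: Analytic continuation.}
Fix a basis adapted to $E(\alpha)$ for this one $\alpha$, so that $Z$ is a holomorphic function on all of $\mathcal{T}$. By Step 2, (\ref{eqn:norm}) and continuity, $Z$ is constant near $\alpha$ on the real affine space $[\alpha]+U$. It is therefore constant near $\alpha$ on the complex hyperplane $[\alpha]+U\otimes\C$. Also, $Z$ is unchanged when the differential is multiplied by a complex scalar, and $[\alpha]\notin U\otimes\C$ because $\int\alpha\wedge dy\neq0$. So $Z$ is constant on a neighborhood of $\alpha$, and hence on the connected manifold $\mathcal{T}$. In particular $\Pi_{11}$ is constant.
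\end{proof}

\section{Non-Uniform Hyperbolicity for Double Covers}
\label{sec:NUH}

It remains to show that $\Pi_{11}$ is never constant. We first find a surface with enough cylinders, and then twist them.

\begin{definition}
A differential $q\in\mathcal{Q}$ is \emph{periodic} if all its regular horizontal leaves are closed, so that $M$ is a union of horizontal cylinders and horizontal saddle connections. It is \emph{Lagrangian} if, in addition, the lifts of the core curves of these cylinders span a Lagrangian subspace of $H_1(\hat M;\R)$.
\end{definition}

\begin{proposition}
\label{prop:density}
Every non-empty open set $\mathcal{U}\subset\mathcal{Q}$ contains a Lagrangian differential.
\end{proposition}

\begin{proof}
If the relative periods of $\im\alpha$ are rational, then the leaves lie in the level sets of a map from $\hat M$ to a circle, and $q$ is periodic. So $\mathcal{U}$ contains periodic differentials. Their number of cylinders is bounded, since it is at most the number of horizontal saddle connections. Choose a periodic $q\in\mathcal{U}$ with the largest number of cylinders. After a small change of the heights of the cylinders, we may assume that the heights are rational.

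Cut $M$ along the middle circles of the cylinders, and let $S$ be one of the pieces. It retracts onto a graph whose $N_0\geq1$ vertices are the singular points in $S$ and whose $N_1$ edges are horizontal saddle connections. If $S$ has genus $h$ and $N_2$ boundary circles, then
\begin{equation}
\label{eqn:euler}
N_0-N_1+N_2=2-2h.
\end{equation}

We claim that $N_1\leq N_2$. Suppose not. Then we can give the edges $e$ of $S$ rational weights $w_e$, not all zero, whose sum along each of the $N_2$ boundary circles vanishes (edges are counted with multiplicity). Give the edges outside $S$ weight zero. Cut each cylinder along a saddle connection joining its two sides, to get a parallelogram whose top and bottom are chains of edges. In both occurrences of each edge $e$, replace its vector $\ell_e>0$ by $\ell_e+i\varepsilon w_e$, where $\varepsilon>0$ is small and rational. The corners of the parallelograms do not move, and paired sides are still parallel and of equal length. So the new polygons glue to a differential $q'\in\mathcal{U}$. Its imaginary periods are rational, so it is periodic.

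The old middle circles are still closed horizontal leaves of $q'$. They lie in distinct cylinders, because every component of their complement contains a singular point. An edge with $w_e\neq0$ is no longer horizontal, so it crosses some cylinder of $q'$ from side to side. It meets none of the old middle circles, so this cylinder is an additional one. This contradicts the choice of $q$ and proves the claim.

Now (\ref{eqn:euler}) gives $1\leq N_0\leq2-2h$. Hence $S$ is planar and contains at most two singular points. The cover $\pi$ is trivial over the boundary circles of $S$. Capping them with disks, we get a double cover of the sphere with at most two branch points, which consists of one or two spheres. So the lifted middle circles cut $\hat M$ into planar pieces.

Let $\Lambda$ be the isotropic subspace spanned by these circles. A class in $\Lambda^\perp$ is represented by a cycle disjoint from them, and a cycle in a planar piece is homologous to a combination of boundary circles. Thus $\Lambda^\perp=\Lambda$.
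\end{proof}

\begin{lemma}
\label{lem:twist}
There is no real symplectic basis of $H$ for which $\Pi_{11}$ is constant on $\mathcal{T}$.
\end{lemma}

\begin{proof}
Suppose $\Pi_{11}$ is constant. Let $\alpha\in\mathcal{T}$ cover a Lagrangian differential, and put $\omega=\omega_1(\alpha)$. Let $\gamma\in H^1(\hat M;\R)$ be Poincar\'e dual to a lift of one of the core curves. We show that $\langle\omega,\gamma\rangle=0$.

Shear the corresponding cylinder of $M$ through one full turn. This gives a path in $\mathcal{T}$ from $\alpha$ to a point $\alpha'$, which differs from $\alpha$ by the Dehn twists in the two lifts of the cylinder. For a suitable direction of the shear we therefore have $H^{1,0}(\alpha')=T\,H^{1,0}(\alpha)$, where
$$Tc=c+\langle c,\gamma\rangle\gamma+\langle c,\sigma^*\gamma\rangle\sigma^*\gamma.$$
The map $T$ preserves $H$, and $\langle c,\sigma^*\gamma\rangle=\pm\langle c,\gamma\rangle$ for $c\in H\otimes\C$, with a sign that depends only on $H$. Write $\omega_1(\alpha')=T\theta$ with $\theta\in H^{1,0}(\alpha)\cap(H\otimes\C)$. Holomorphic forms on the same surface have zero intersection, so $\langle\omega,\theta\rangle=0$. By (\ref{eqn:period}),
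$$0=\Pi_{11}(\alpha')-\Pi_{11}(\alpha)=\langle\omega_1(\alpha),\omega_1(\alpha')\rangle=\langle\omega,T\theta\rangle=2\langle\theta,\gamma\rangle\langle\omega,\gamma\rangle.$$
If $\langle\theta,\gamma\rangle\neq0$, this gives $\langle\omega,\gamma\rangle=0$. If $\langle\theta,\gamma\rangle=0$, then $\theta=T\theta=\omega_1(\alpha')$ belongs to $H^{1,0}(\alpha)$ and has the same coefficients on $a_1,\dots,a_n$ as $\omega$. So $\theta=\omega$, and again $\langle\omega,\gamma\rangle=0$.

The classes $\gamma$ span a real Lagrangian subspace. Since $\omega$ is orthogonal to it, both $\omega$ and $\bar\omega$ lie in its complexification. Hence $\langle\omega,\bar\omega\rangle=0$, which is impossible for a non-zero holomorphic form.
\end{proof}

We can now conclude.

\begin{theorem}[Trevi\~no \cite{Tre}]
\label{thm:main}
Let $\mathcal{Q}$ be any connected component of any stratum of non-orientable quadratic differentials with at most simple poles. The Kontsevich-Zorich cocycle on $H^1(\hat M;\R)$ is non-uniformly hyperbolic with respect to $\hat\mu$, and its exponents satisfy
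$$1=\lambda_1>\lambda_2\geq\dots\geq\lambda_{\hat g}>0>\lambda_{\hat g+1}=-\lambda_{\hat g}\geq\dots\geq\lambda_{2\hat g-1}=-\lambda_2>\lambda_{2\hat g}=-1.$$
\end{theorem}

When $\hat g=1$ the statement means that the exponents are $\pm1$. Since the theorem holds on each component, it holds $\hat\mu_\kappa$-almost everywhere for every $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:criterion} and Lemma \ref{lem:twist}, there is no zero exponent on $H^1_+$ or on $H^1_-$. The spectrum is symmetric, its top exponent is $1$, and $\lambda_2<1$ by Lemma \ref{lem:gap}.
\end{proof}

We remark that Proposition \ref{prop:density} is the full density statement of \cite[Proposition 1]{Tre}. A reader who is willing to quote Forni's criterion \cite{For11}, as \cite{Tre} does, needs only that proposition to obtain Theorem \ref{thm:main}. The other lemmas and Proposition \ref{prop:criterion} serve to make the proof independent of the criterion. Our method does not address simplicity of the spectrum, for which we refer to \cite{BDGGS}.

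\end{document}
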